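\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\uT}{\underline{\mathcal{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}{Remark}

\title{Effective Transfers: Weak KAM theory without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowles and Ghoussoub attached to every weak$^*$-continuous backward linear transfer on a compact metric space an idempotent {\it effective transfer}, whose Kantorovich operator produces the weak KAM solutions. We replace continuity by a necessary and sufficient condition: a lower semi-continuous transfer has a generalized Peierls barrier if and only if it has a {\it scale} of continuous functions. There is then a largest barrier, which extends theirs and factors through the Mather measures. One continuous subsolution is enough, and for cost minimizing transports it is also necessary. Some hypothesis is unavoidable, since a bounded transfer may have no semi-continuous weak KAM solution, and we show that no Borel condition on the operator can be an exact criterion. For measurable functions the answer is simpler: a convex retraction onto all bounded weak KAM solutions exists exactly when the normalized iterates are bounded. As an application, the original theorem holds for separately continuous transfers.
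\end{abstract}

\tableofcontents

\section{Introduction}

Weak KAM theory studies the additive eigenfunctions of a non-linear operator, together with the measures and barriers that describe them. Bernard and Buffoni \cite{BB} recast Fathi's theory \cite{Fa} in terms of optimal transport for a continuous cost. Bowles and Ghoussoub \cite{BG1} then carried it over to linear transfers, a class that also contains balayage, martingale and stochastic transports. Their theorem assumes weak$^*$-continuity, which excludes every transfer taking the value $+\infty$, and hence most of these examples. Our purpose is to determine what remains without that assumption.

Throughout, $X$ is a compact metric space and $\PP(X)$ is its set of probability measures, with the weak$^*$ topology. We write $USC(X)$ for the upper semi-continuous functions $X\to[-\infty,+\infty)$. A function is {\it proper} if it is not identically $-\infty$. Inequalities between functions, strict or not, are meant at every point.

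\begin{defn}\rm
A {\it Kantorovich operator} is a monotone convex map $T:C(X)\to USC(X)$ such that $T0$ is proper and $T(f+a)=Tf+a$ for $a\in\R$. Its {\it backward linear transfer}, or simply its {\it transfer}, is
\begin{equation}\label{transfer}
\T(\mu,\nu)=\sup\Big\{\int f\,d\nu-\int Tf\,d\mu;\ f\in C(X)\Big\},\qquad \mu,\nu\in\PP(X).
\end{equation}
\end{defn}
This is the notion of \cite{BG1}, in the form it takes in \cite{BG2,BG3}. A transfer is convex, lower semi-continuous and bounded below. Its operator extends to bounded above, universally measurable functions by
\[
Tf(x)=\sup\Big\{\int f\,d\nu-\T(\delta_x,\nu);\ \nu\in\PP(X)\Big\}.
\]
We write $\cS\star\T(\mu,\nu)=\inf_\sigma\{\cS(\mu,\sigma)+\T(\sigma,\nu)\}$, and $\T_n$ for the $n$-fold convolution of $\T$. We always assume that
\[
c=\min\{\T(\mu,\mu);\ \mu\in\PP(X)\}
\]
is finite. (The constant in \cite[Theorem 2]{BG1} is $-c$.) The minimizers form the set $\M$ of {\it Mather measures}. A proper, bounded above, universally measurable function $u$ is a {\it weak KAM solution} if $Tu+c=u$, and a {\it subsolution} if $Tu+c\le u$.

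Theorem 2 of \cite{BG1} states that if $\T$ is real-valued and weak$^*$-continuous, then there is a transfer $\T_\infty$, with operator $T^\infty$, such that:
\begin{itemize}
\item[(W1)] $\T_\infty=(\T-c)\star\T_\infty=\T_\infty\star\T_\infty$.
\item[(W2)] $T^\infty\circ T^\infty=T^\infty$.
\item[(W3)] $\T_\infty(m,m)=0$ for some $m\in\M$.
\item[(W4)] Each $T^\infty f$ with $f\in C(X)$ is a weak KAM solution, and every continuous weak KAM solution has this form.
\end{itemize}
Under that hypothesis all solutions are continuous. The operator is
\begin{equation}\label{old}
T^\infty f=\lim_k\Big(T^k\big(\limsup_n\,(T^nf+nc)\big)+kc\Big),
\end{equation}
and the inequality $\T_\infty\le\liminf_n(\T_n-nc)$ ties $\T_\infty$ to the long-time behaviour of $\T$.

The discontinuous case was taken up by the same authors in \cite{BG2,BG3}, under sufficient conditions such as $c=\min\T$, or a bound on the oscillation $nc-\min\T_n$. In \cite{BG3} the operator $T^\infty$ is also required to commute with $T$, and increasing limits of upper semi-continuous functions are admitted as solutions. The theory is developed further in a monograph announced in \cite{G}, whose body we have not seen. We know of no earlier necessary and sufficient condition.

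Without continuity, the appropriate lower limit is
\[
\uT(\mu,\nu)=\inf\Big\{\liminf_n\big(\T_n(\mu_n,\nu_n)-nc\big);\ \mu_n\to\mu,\ \nu_n\to\nu\Big\}.
\]
For continuous $\T$ it is the ordinary lower limit, because the $\T_n$ are then equicontinuous \cite{BG1}.

\begin{defn}\rm
A {\it Peierls barrier} for $\T$ is a transfer $\cS\le\uT$ such that
\begin{equation}\label{absorb}
\cS=\cS\star\cS=(\T-c)\star\cS=\cS\star(\T-c).
\end{equation}
\end{defn}

\begin{defn}\rm
For $f,g\in USC(X)$, write $f\prec g$ if $T^nf+nc\le g$ for all large $n$. A {\it scale} is a family $(g_t)_{t\in\Q}$ in $C(X)$ such that $g_s\prec g_t$ whenever $s<t$. Write $f\lhd g$ if some scale satisfies $f\prec g_t\prec g$ for all $t$.
\end{defn}
For instance, a continuous subsolution is a constant scale.

In Section 3 we prove that a Peierls barrier exists if and only if a scale does. The largest barrier is explicit, satisfies a stronger form of (W1)--(W4), and reduces to (\ref{old}) in the continuous case. In Section 4 we show that for a cost minimizing transport, a scale exists if and only if a continuous subsolution does. We also give exact criteria for (W1)--(W4) alone, with or without commutation.

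The last remark of \cite{BG1} suggests passing to measurable functions. In Section 5 we extend (\ref{old}) to a retraction onto all bounded upper semianalytic solutions, whenever the orbit $(T^n0+nc)_n$ is bounded. This condition is necessary. It follows that separate continuity suffices in the original theorem.

Section 6 shows that the statement with no hypothesis is false. There is a bounded transfer, whose operator preserves $C(X)$, with no semi-continuous weak KAM solution. In particular, the assertion in the introduction of \cite{BG2} that bounded transfers always have solutions in $USC(X)$ is not correct. We also prove that no Borel property of $T$ characterizes the validity of (W1)--(W4), or the existence of a barrier. So the scale condition cannot be replaced by a growth or equicontinuity condition on the iterates.

Several of the tools are classical. Scales are built by Urysohn's dyadic interpolation, as in Nachbin's theory of ordered spaces \cite{N}. Theorem \ref{MK} is close to Auslander's description of generalized recurrence by Lyapunov functions \cite{Au}, and to the Levin--Milyutin duality for discontinuous costs \cite{LM}. That solutions are determined on the Mather set goes back to Fathi \cite{Fa}; Akian and Gaubert \cite{AG} proved the counterpart for convex operators on a finite set. Section 5 uses an upper limit payoff in the spirit of Dubins and Savage \cite{DS}. The circle maps of Section 6 are modelled on familiar examples in recurrence theory (see \cite{FP}).

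\section{Iterating a discontinuous Kantorovich operator}

{\it In all proofs we normalize $c=0$}, by replacing $\T$ with $\T-c$ and $T$ with $T+c$. This section collects known facts; compare \cite[Sections 2 and 3]{BG3}.

For fixed $\mu$, the map $f\mapsto\int Tf\,d\mu$ on $C(X)$ is either identically $-\infty$, or convex and continuous. It is monotone and commutes with constants. The Fenchel--Moreau theorem therefore gives
\begin{equation}\label{dual}
\int Tf\,d\mu=\sup\Big\{\int f\,d\nu-\T(\mu,\nu);\ \nu\in\PP(X)\Big\}.
\end{equation}

\begin{lem}\label{dini}
A Kantorovich operator $T$ preserves $USC(X)$, and (\ref{dual}) holds on $USC(X)$. If $\mathcal F\subset USC(X)$ is directed downward with infimum $f$, then for each $n\ge0$:
\begin{enumerate}
\item $T^nf=\inf_{h\in\mathcal F}T^nh$.
\item If $g\in C(X)$ and $T^nf<g$, then $T^nh<g$ for some $h\in\mathcal F$.
\end{enumerate}
\end{lem}
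{\bf Proof:} Let $f_j\downarrow f$ with $f_j$ continuous. The upper semi-continuous functions $\nu\mapsto\int f_j\,d\nu-\T(\mu,\nu)$ decrease on a compact set, so their maxima decrease to the maximum of their limit. Taking $\mu=\delta_x$ gives $Tf_j\downarrow Tf$, and monotone convergence then gives (\ref{dual}).

For $n=0$, (2) holds because the open sets $\{h<g\}$ form a directed cover of $X$. Applied to $g=f_j+1/j$, this gives (1) for $n=1$. The general case follows by induction, since $\{Th;\ h\in\mathcal F\}$ is again directed downward. \qed

By (\ref{dual}), convolution of transfers corresponds to composition of operators, and the correspondence reverses inequalities. The infimum in a convolution is attained, by compactness. We shall also use that
\begin{equation}\label{rate}
\frac1n\max_XT^n0=-\frac1n\min\T_n\longrightarrow-c,
\end{equation}
which is proved in \cite[Section 3]{BG3}.

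For a weak transport cost that is jointly lower semi-continuous, bounded below and convex in the measure variable, with $+\infty$ allowed, optimal plans exist and Kantorovich duality holds \cite{BBP}. Applied to the cost $\T(\delta_x,\sigma)$, this reads
\begin{equation}\label{kernel}
\T(\mu,\nu)=\min\Big\{\int\T(\delta_x,\pi_x)\,d\mu(x);\ \pi:X\to\PP(X)\hbox{ Borel},\ \int\pi_x\,d\mu(x)=\nu\Big\}.
\end{equation}

A function $f$ is {\it upper semianalytic} if every set $\{f>a\}$ is analytic. Borel functions are of this type, and such functions are universally measurable. The class is stable under sums, countable suprema and infima, integration against Borel kernels, and suprema over one variable. For the latter, there are universally measurable $\eps$-optimal selections. See \cite[Lemma 7.30 and Propositions 7.47, 7.48, 7.50]{BS}.

Hence $T$ preserves the bounded above upper semianalytic functions, and (\ref{dual}) holds for them. Indeed, ``$\ge$'' follows by using an optimal kernel in (\ref{kernel}), and ``$\le$'' by using an $\eps$-optimal selection as a kernel. In particular, when $c=0$,
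\begin{equation}\label{mather}
\int Tf\,dm\ge\int f\,dm\qquad\hbox{for every } m\in\M.
\end{equation}

\section{Scales and the generalized Peierls barrier}

\begin{thm}\label{main}
For any transfer $\T$ with $c<+\infty$, the following are equivalent:
\begin{itemize}
\item[(a)] $\T$ has a scale.
\item[(b)] Some transfer $\cS$ satisfies $\cS\le\uT$ and $\cS\le\cS\star\cS$.
\item[(c)] $\T$ has a Peierls barrier.
\end{itemize}
In that case,
\begin{equation}\label{new}
T^\infty f=\inf\{g\in C(X);\ f\lhd g\}
\end{equation}
is a Kantorovich operator, and together with its transfer $\T_\infty$ it has the following properties.
\begin{enumerate}
\item $\T_\infty$ is a Peierls barrier, and it is the largest transfer satisfying (b).
\item $T^\infty=T^\infty\circ T^\infty=T\circ T^\infty+c=T^\infty\circ T+c$. Moreover, $T^\infty u=u$ for every continuous weak KAM solution $u$.
\item $\T_\infty(m,m)=0$ for every $m\in\M$, and
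\[
\T_\infty(\mu,\nu)=\min_{m\in\M}\{\T_\infty(\mu,m)+\T_\infty(m,\nu)\}.
\]
Thus each $u=T^\infty f$ satisfies $u(x)=\max_{m\in\M}\{\int u\,dm-\T_\infty(\delta_x,m)\}$.
\item If $\T$ is real-valued and weak$^*$-continuous, then (\ref{new}) coincides with (\ref{old}).
\end{enumerate}
In particular, (W1)--(W4) hold.
\end{thm}

We begin with two lemmas on transfers.

\begin{lem}\label{dom}
A transfer $\cS$ with operator $S$ satisfies $\cS\le\uT$ if and only if, for all $f,g\in C(X)$, the inequality $Sf<g$ implies $f\prec g$.
\end{lem}
{\bf Proof:} Suppose that $\cS\le\uT$ and that $f\prec g$ fails. Then there are $n_j\to\infty$, $x_j\in X$ and $\nu_j\in\PP(X)$ with
\[
\int f\,d\nu_j-\T_{n_j}(\delta_{x_j},\nu_j)>g(x_j).
\]
At a cluster point $(x,\nu)$ we get $\cS(\delta_x,\nu)\le\uT(\delta_x,\nu)\le\int f\,d\nu-g(x)$. So $Sf(x)\ge g(x)$.

Conversely, assume the implication and let $Sf<g$. For large $n$,
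\[
\T_n(\mu_n,\nu_n)\ge\int f\,d\nu_n-\int T^nf\,d\mu_n\ge\int f\,d\nu_n-\int g\,d\mu_n .
\]
Hence $\uT(\mu,\nu)\ge\int f\,d\nu-\int g\,d\mu$. Let $g$ decrease to $Sf$, and take the supremum over $f$. \qed

\begin{lem}\label{factor}
If a transfer $\cS$ satisfies (\ref{absorb}), then
\[
\cS(\mu,\nu)=\min_{m\in\M}\{\cS(\mu,m)+\cS(m,\nu)\}.
\]
\end{lem}
{\bf Proof:} The inequality ``$\le$'' is part of (\ref{absorb}), so we may assume $\cS(\mu,\nu)<+\infty$. Since $\cS=\cS\star\T_n\star\cS$, there are $\sigma_0,\dots,\sigma_n$, depending on $n$, such that
\[
\cS(\mu,\nu)=\cS(\mu,\sigma_0)+\sum_{k<n}\T(\sigma_k,\sigma_{k+1})+\cS(\sigma_n,\nu).
\]
Cutting the sum at $k$ and using (\ref{absorb}) gives $\cS(\mu,\sigma_k)+\cS(\sigma_k,\nu)\le\cS(\mu,\nu)$. Put $\alpha_n=\frac1n\sum_{k<n}\sigma_k$ and $\beta_n=\frac1n\sum_{k<n}\sigma_{k+1}$. By convexity,
\[
\cS(\mu,\alpha_n)+\cS(\alpha_n,\nu)\le\cS(\mu,\nu),\qquad
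\T(\alpha_n,\beta_n)\le\frac{\cS(\mu,\nu)-2\min\cS}{n}.
\]
As $\|\alpha_n-\beta_n\|\le2/n$, the two sequences converge along a common subsequence to the same measure $m$. By lower semi-continuity, $m$ belongs to $\M$ and attains the minimum. \qed

The following rules are immediate from the definition of $\prec$.
\begin{itemize}
\item[(R1)] $\prec$ is transitive, and $f'\le f\prec g\le g'$ implies $f'\prec g'$.
\item[(R2)] If $f\prec g$ and $f'\prec g'$, then $f+a\prec g+a$ for $a\in\R$, $f\wedge f'\prec g\wedge g'$, and $\lambda f+(1-\lambda)f'\prec\lambda g+(1-\lambda)g'$ for $0<\lambda<1$.
\item[(R3)] $Tf\prec g$ if and only if $f\prec g$. Also, $f\prec g$ implies $f\prec Tg$.
\end{itemize}
Every countable dense linear order without endpoints is isomorphic to $\Q$, and so may index a scale. Using the negative and the positive rationals, we get:
\begin{itemize}
\item[(R4)] If $f\lhd g$ through the scale $(g_t)$, then $f\lhd g_0\lhd g$.
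\end{itemize}

\begin{prop}\label{construct}
If a scale exists, then (\ref{new}) defines a Kantorovich operator, whose extension to $USC(X)$ is given by the same formula. It satisfies part 2 of Theorem \ref{main}, and its transfer is a Peierls barrier.
\end{prop}
{\bf Proof:} For $f\in USC(X)$, let $G(f)=\{g\in C(X);\ f\lhd g\}$ and $T^\infty f=\inf G(f)$.

(1) {\it $T^\infty$ is a Kantorovich operator.} Given a scale $(g_t)$, choose $a$ with $f\le g_0+a$. Then $f\prec g_t+a\prec g_1+a$ for $0<t<1$. So $G(f)$ is not empty, and $T^\infty f\in USC(X)$. Applying (R1) and (R2) to scales term by term, we see that $G(f)$ is stable under finite minima, and that $T^\infty$ is monotone, convex and commutes with constants.

If $g\in G(f)$, then $f\prec g$, so (\ref{mather}) gives $\int g\,dm\ge\int f\,dm$ for $m\in\M$. Since $T^\infty f$ is the limit of a decreasing sequence in $G(f)$, we get $\int T^\infty f\,dm\ge\int f\,dm$. In particular, $T^\infty0$ is proper.

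(2) {\it The extension.} By Lemma \ref{dini}, we must check that
\[
T^\infty f=\inf\{T^\infty h;\ h\in C(X),\ h\ge f\}\qquad\hbox{for } f\in USC(X).
\]
The inequality ``$\le$'' is monotonicity. Let $g\in G(f)$, with scale $(g_t)$, and let $\eps>0$. For some $n$ we have $T^nf\le g_0$, so Lemma \ref{dini} gives a continuous $h\ge f$ with $T^nh<g_0+\eps$. By (R1) and (R3), $h\prec g_t+\eps$ for all $t>0$. Hence $T^\infty h\le g+\eps$, which proves ``$\ge$''.

(3) {\it $u=T^\infty f$ is fixed by $T$.} Let $g\in G(f)$, with scale $(g_t)$. If $h\ge Tg$ is continuous, then $g_t\prec h$ for all $t$ by (R3), so $u\le h$. Therefore $u\le Tg$. Taking the infimum over $g$ and using Lemma \ref{dini}, we obtain $u\le Tu$.

It follows that $(T^nu)_n$ increases. By (R4), $u\le g_0\prec g$, so $Tu\le T^nu\le g$ for large $n$. Taking the infimum over $g$ gives $Tu\le u$.

(4) {\it The remaining identities.} With the same notation, $u\le g_0\lhd g$ gives $T^\infty u\le g$, hence $T^\infty u\le u$. On the other hand, any $v\in USC(X)$ with $Tv=v$ satisfies $v\le T^\infty v$, because $v\prec g$ then means $v\le g$. So $T^\infty u=u$. If such a $v$ is continuous, the constant scale gives $v\lhd v$, so $T^\infty v=v$. Finally, (R3) gives $G(Tf)=G(f)$, that is, $T^\infty\circ T=T^\infty$.

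(5) {\it The transfer.} By duality, $\T_\infty$ satisfies (\ref{absorb}). If $T^\infty f<g$ with $g$ continuous, Lemma \ref{dini} gives $h\in G(f)$ with $h<g$, so $f\prec g$. Lemma \ref{dom} now shows that $\T_\infty\le\uT$. \qed

\noindent{\bf Proof of Theorem \ref{main}:} Proposition \ref{construct} shows that (a) implies (c), and (c) clearly implies (b).

Let $\cS$ be as in (b), so that its operator satisfies $S\circ S\le S$. Let $f,g\in C(X)$ with $Sf<g$. Then $S(Sf)<g$. Lemma \ref{dini}, applied to $S$ and to the continuous functions strictly above $Sf$, gives $h\in C(X)$ with
\[
Sf<h\qquad\hbox{and}\qquad Sh<g.
\]
Start from $g_0=f$ and $g_1=g$, and repeat this insertion. We obtain continuous functions $g_t$, indexed by the dyadic numbers of $[0,1]$, with $Sg_{i2^{-j}}<g_{(i+1)2^{-j}}$ for all $0\le i<2^j$. By Lemma \ref{dom} and transitivity, $g_s\prec g_t$ whenever $s<t$. Hence $f\lhd g$.

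This proves (a). It also proves $T^\infty f\le Sf$, that is $\T_\infty\ge\cS$, which completes parts 1 and 2.

For $m\in\M$ we have $\T_\infty(m,m)\le\uT(m,m)\le0$, and also $\T_\infty(m,m)\le2\T_\infty(m,m)$. So $\T_\infty(m,m)=0$. The rest of part 3 follows from Lemma \ref{factor} and (\ref{dual}).

For part 4, let $f\in C(X)$ and let $u$ be the right side of (\ref{old}). By \cite{BG1}, the orbit of $f$ is bounded and equicontinuous, and $u$ is a continuous solution above $\limsup_nT^nf$. So $f\prec u+\eps$ for each $\eps>0$, and the constant scale gives $T^\infty f\le u+\eps$. Conversely, $T^\infty f$ lies above $\limsup_nT^nf$ and is fixed by $T$, so it lies above $u$. \qed

\noindent{\it Example 1: Zero-cost transfers}

If $c=\min\T$, then $0$ is a subsolution and Theorem \ref{main} applies. This covers Markov operators, balayage, and the push-forward by an arbitrary continuous map $\sigma$. For the map $\sigma(x)=x^2$ on $[0,1]$, discussed at the end of \cite{BG1}, one finds $T^\infty f=f(0)$ on $[0,1)$ and $T^\infty f(1)=\max f$.

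\medskip
\noindent{\it Example 2: A barrier without a continuous subsolution}

Let $m$ be Lebesgue measure on $[0,1]$, let $u={\bf 1}_{[0,1/2]}$, and put $Tf=u+\int(f-u)\,dm$. Then $c=0$ and $T\circ T=T$, so $\T$ is its own Peierls barrier. A continuous subsolution $v$ would satisfy $v-u\ge\int(v-u)\,dm$ everywhere. Then $v-u$ would be constant almost everywhere, which is impossible.

\section{Effective transfers and subsolutions}

\subsection{Cost minimizing mass transports}

The situation of Example 2 cannot occur in Monge--Kantorovich theory.

\begin{thm}\label{MK}
Let $\T$ be the optimal transport for a lower semi-continuous cost $A:X\times X\to\R\cup\{+\infty\}$, with $c<+\infty$. Then $\T$ has a Peierls barrier if and only if it has a continuous subsolution.
\end{thm}
{\bf Proof:} A continuous subsolution is a scale. Conversely, assume that a barrier exists. Here $Tf(x)=\sup_y\{f(y)-A(x,y)\}$, so $T$ commutes with suprema. For $f\in C(X)$, put
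\[
Rf=\sup\{T^\infty f,\ f,\ Tf,\ T^2f,\dots\}.
\]
If $g\in G(f)$, then for some $N$,
\begin{equation}\label{finite}
Rf\vee g=\max\{f,Tf,\dots,T^Nf,g\}.
\end{equation}
Hence $Rf=\inf_{g\in G(f)}(Rf\vee g)$ belongs to $USC(X)$. Also $T(Rf)\le Rf$.

Let $g\in G(f)$ have the scale $(g_t)$. By (R4), we may apply (\ref{finite}) to $g_0$. Since $T^n$ commutes with maxima, this shows that $Rf\prec g_t$ for $t>0$. So $Rf\lhd g$, and therefore $T^\infty(Rf)\le T^\infty f\le Rf$.

We claim that if $f,g\in C(X)$ and $Rf<g$, then some $k\in C(X)$ satisfies $Rf<k$ and $Rk<g$. Choose $\eps>0$ with $Rf<g-\eps$. Lemma \ref{dini}, applied to $T^\infty$, gives a continuous $k>Rf$ with $T^\infty k<g-\eps$. By Lemma \ref{dom}, there is $N$ with $T^nk\le g-\eps$ for all $n\ge N$. For each $n<N$ we have $T^n(Rf)\le Rf<g-\eps$. So by Lemma \ref{dini} we may decrease $k$, keeping $k>Rf$, until $T^nk<g-\eps$ for these $n$ as well. Then $Rk\le g-\eps$, which proves the claim.

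Start from $g_0=0$ and a constant $g_1>R0$. The claim produces continuous functions $g_t$, for dyadic $t\in[0,1]$, with $Rg_{i2^{-j}}<g_{(i+1)2^{-j}}$. They increase with $t$. Put
\[
v_j=2^{-j}\sum_{i=0}^{2^j-1}g_{i2^{-j}},\qquad v_j'=2^{-j}\sum_{i=1}^{2^j}g_{i2^{-j}}=v_j+2^{-j}g_1 .
\]
Then $v_j\le v_{j+1}\le v'_{j+1}\le v'_j$, so both sequences converge uniformly to some $v\in C(X)$. By convexity, $Tv_j\le v_j'$. In the limit, $Tv\le v$. \qed

\subsection{Effective transfers that need not be barriers}

Properties (W1)--(W4) do not mention $\uT$, and they can hold for degenerate reasons. Their exact range of validity is as follows.

\begin{thm}\label{literal}
Let $\T$ be a transfer with $c<+\infty$.
\begin{enumerate}
\item Some transfer satisfies (W1)--(W4) if and only if there are a subsolution $v\in USC(X)$ and $m\in\M$ with $\int v\,dm>-\infty$.
\item Some transfer satisfies (W1)--(W4) and (\ref{absorb}) if and only if there are such $v$ and $m$, together with a convex lower semi-continuous $\Phi:\PP(X)\to\R\cup\{+\infty\}$ such that $\Phi(m)<+\infty$ and
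\[
\Phi(\nu)\le\Phi(\mu)+\T(\mu,\nu)-c\qquad\hbox{for all }\mu,\nu.
\]
\end{enumerate}
\end{thm}
{\bf Proof:} For necessity in (1), take $v=T^\infty0$ and the measure $m$ of (W3). Then $\int v\,dm\ge-\T_\infty(m,m)=0$.

For necessity in (2), choose $\mu_0,\nu_0$ with $\T_\infty(\mu_0,\nu_0)<+\infty$. Lemma \ref{factor} gives $m\in\M$ for which $\T_\infty(\mu_0,m)$ and $\T_\infty(m,\nu_0)$ are finite. Take $v=T^\infty0$ and $\Phi=\T_\infty(\mu_0,\cdot)$.

For sufficiency, we may assume that there is no continuous solution, since otherwise Theorem \ref{main} applies. The second half of (W4) is then vacuous. As in \cite[Section 3]{BG3}, the functions $T^nv$ decrease to some $u\in USC(X)$. By Lemma \ref{dini} and (\ref{mather}), $Tu=u$ and $\int u\,dm>-\infty$.

For (1), put $Sf=u+\int(f-u)\,dm$. Then $S=S\circ S=T\circ S$. Its transfer equals $\int u\,dm-\int u\,d\mu$ when $\nu=m$, and $+\infty$ otherwise, so it vanishes at $(m,m)$.

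For (2), put
\[
\Lambda f=\inf_n\sup_\nu\Big\{\int T^nf\,d\nu-\Phi(\nu)\Big\},\qquad f\in USC(X).
\]
The suprema decrease with $n$, by (\ref{dual}) and the hypothesis on $\Phi$. So $\Lambda$ is monotone and convex, commutes with constants and with decreasing limits, and satisfies $\Lambda\circ T=\Lambda$. Moreover, $\int f\,dm-\Phi(m)\le\Lambda f<+\infty$. Hence $Sf=u+\Lambda f-\Lambda u$ is a Kantorovich operator with $S=S\circ S=T\circ S=S\circ T$.

Its transfer $\cS$ is a function of $\mu$ plus a function of $\nu$. Choose $\mu,\nu$ with $\cS(\mu,\nu)<+\infty$. Lemma \ref{factor} gives $m'\in\M$ with
\[
\cS(\mu,\nu)=\cS(\mu,m')+\cS(m',\nu)=\cS(\mu,\nu)+\cS(m',m'),
\]
which proves (W3). \qed

\section{A weak KAM theorem for measurable functions}

We now give up semi-continuity, and assume only the one-sided bound
\begin{equation}\label{osc}
\kappa:=\sup_{n\ge0}\max_X\,(T^n0+nc)<+\infty .
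\end{equation}
This is a bound on $nc-\min\T_n$, of the kind studied in \cite{BG2,BG3}. We claim no novelty for the existence of a single solution under (\ref{osc}). The point is to extend (\ref{old}) to a retraction that reaches every solution in its domain.

Let $w=\inf_{n\ge0}(T^n0+nc)$. Let $\U$ be the set of upper semianalytic functions $f$ such that $w-C\le f\le C$ for some constant $C$. It contains all bounded upper semianalytic functions.

\begin{thm}\label{meas}
Under (\ref{osc}), $T$ preserves $\U$, and there is a monotone convex map $W:\U\to\U$, commuting with constants, with the following properties.
\begin{enumerate}
\item $W=W\circ W=T\circ W+c=W\circ T+c$, and the range of $W$ is the set of all weak KAM solutions in $\U$.
\item $\int Wf\,dm\ge\int f\,dm>-\infty$ for all $f\in\U$ and $m\in\M$.
\item If $\T$ is real-valued and weak$^*$-continuous, then $W$ coincides with (\ref{old}) on $C(X)$.
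\end{enumerate}
Consequently, for any transfer with $c<+\infty$, the following are equivalent:
\begin{itemize}
\item[(a)] $\sup_n\|T^n0+nc\|_\infty<+\infty$.
\item[(b)] There is a bounded weak KAM solution.
\item[(c)] There is a monotone convex retraction of the bounded upper semianalytic functions onto the weak KAM solutions among them, which commutes with $T$ and with constants.
\end{itemize}
\end{thm}

\begin{lem}\label{h}
Assume (\ref{osc}) and $c=0$. There is $h\in USC(X)$ such that $\limsup_nT^n0\le h$, $\int h\,dm\ge0$ for all $m\in\M$, and
\[
w\le h\le w+\kappa,\qquad h\le T^kh\le h+\kappa\quad\hbox{for all }k.
\]
\end{lem}
{\bf Proof:} Let $h_N$ be the upper semi-continuous envelope of $\sup_{n\ge N}T^n0$, and let $h=\inf_Nh_N$. Then $w\le\limsup_nT^n0\le h$. By (\ref{mather}), $\int h_N\,dm\ge0$, and hence $\int h\,dm\ge0$.

The function $Th_N$ is upper semi-continuous and lies above $T^{n+1}0$ for all $n\ge N$. So $Th_N\ge h_{N+1}$, and Lemma \ref{dini} gives $Th\ge h$.

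Since $T^{n+k}0\le T^n0+\kappa$ for all $k$, we have $h\le h_n\le T^n0+\kappa$. Thus $h\le w+\kappa$, and $T^kh\le\limsup_nT^{n+k}0+\kappa\le h+\kappa$. \qed

We may therefore replace $w$ by $h$ in the definition of $\U$, and $T$ preserves $\U$. For $f\in\U$ and a path $\gamma=(\mu_n)_{n\ge0}$ in $\PP(X)$, define (with $c=0$)
\[
J_n(f,\gamma)=\int f\,d\mu_n-\sum_{k<n}\T(\mu_k,\mu_{k+1}),
\]
\[
Vf(x)=\sup\big\{\limsup_nJ_n(f,\gamma);\ \mu_0=\delta_x\big\}.
\]
In contrast with $\limsup_nT^nf$, a single path has to serve for all horizons. The map $V$ is monotone and convex, and commutes with constants. By the stability properties recalled in Section 2, $Vf$ is upper semianalytic.

\begin{lem}\label{V}
For $f\in\U$, the following hold.
\begin{enumerate}
\item $Vf\le V(Tf)$, and $Vf\le\limsup_nT^nf\le h+\sup f$.
\item If $f\le Tf$, then $f\le Vf$.
\item $\limsup_nJ_n(f,\gamma)\le\int Vf\,d\mu_0$ for every path $\gamma$.
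\item $Vf\le T(Vf)$.
\end{enumerate}
\end{lem}
{\bf Proof:} (1) By (\ref{dual}), $J_{n+1}(f,\gamma)\le J_n(Tf,\gamma)$. This gives the first inequality. Iterating it gives $J_n(f,\gamma)\le\int T^nf\,d\mu_0$, and the others follow.

(2) Suppose $f(x)>-\infty$, and let $\eps>0$ and $\mu_0=\delta_x$. By (\ref{dual}), we can choose successively $\mu_{k+1}$ with
\[
\int f\,d\mu_{k+1}-\T(\mu_k,\mu_{k+1})\ge\int Tf\,d\mu_k-\frac{\eps}{2^{k+1}}\ge\int f\,d\mu_k-\frac{\eps}{2^{k+1}}.
\]
All terms are finite. Summing gives $J_n(f,\gamma)\ge f(x)-\eps$ for every $n$.

(3) We may assume that each $\T(\mu_k,\mu_{k+1})$ is finite. Let $\pi^k$ be an optimal kernel for it in (\ref{kernel}). For $x\in X$, define a path $\gamma^x$ by $\mu^x_0=\delta_x$ and $\mu^x_{k+1}=\int\pi^k_y\,d\mu^x_k(y)$. It depends on $x$ in a Borel way, and $\int\mu_k^x\,d\mu_0(x)=\mu_k$. By (\ref{kernel}),
\[
\int\T(\mu^x_k,\mu^x_{k+1})\,d\mu_0(x)\le\iint\T(\delta_y,\pi^k_y)\,d\mu^x_k(y)\,d\mu_0(x)=\T(\mu_k,\mu_{k+1}).
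\]
Hence $J_n(f,\gamma)\le\int J_n(f,\gamma^x)\,d\mu_0(x)$. The integrands are at most $\sup f+\kappa$, so Fatou's lemma for upper limits gives (3).

(4) Let $\gamma$ start at $\delta_x$, and apply (3) to the path $(\mu_{n+1})_{n\ge0}$. We get
\[
\limsup_nJ_n(f,\gamma)\le\int Vf\,d\mu_1-\T(\delta_x,\mu_1)\le T(Vf)(x).
\]
Now take the supremum over $\gamma$. \qed

\noindent{\bf Proof of Theorem \ref{meas}:} By Lemma \ref{V}, the functions $T^jVT^kf$ increase in both $j$ and $k$. Define
\begin{equation}\label{W}
Wf=\sup_{j,k}T^jVT^kf=\lim_kT^kVT^kf .
\end{equation}
This map is monotone and convex, commutes with constants, and satisfies $W\circ T=W$.

Let $h-C\le f\le C$. Then $T^kf\ge h-C$, so parts 1 and 2 of Lemma \ref{V} give $h-C\le VT^kf\le h+C$. By Lemma \ref{h},
\[
h-C\le T^jVT^kf\le h+C+\kappa .
\]
So $Wf\in\U$. These bounds also allow us to integrate the limit in (\ref{W}) against any $\nu\in\PP(X)$. Either $h$ is $\nu$-integrable and monotone convergence applies, or all the integrals equal $-\infty$. Exchanging two suprema, we obtain
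\[
T(Wf)=\sup_kT^{k+1}VT^kf=Wf .
\]
If $u\in\U$ and $Tu=u$, then $Vu=u$ by Lemma \ref{V}, so $Wu=u$. This proves part 1. Part 2 follows from Lemma \ref{h}, from $W\ge V$, and from Lemma \ref{V}(3) for the constant path $\mu_n=m$.

For part 3, let $f\in C(X)$ and let $u$ be the right side of (\ref{old}). Since $VT^kf\le\limsup_nT^nf$, we have $Wf\le u$. The orbit of $f$ is relatively compact in $C(X)$. Let $g$ be the uniform limit of a subsequence $(T^{n_j}f)_j$, and put $p_j=n_{j+1}-n_j$. Since $T$ is non-expansive, $\|T^{p_j}g-g\|_\infty\to0$.

Given $\eps>0$, we can thus choose integers $q_i\ge1$ with $\sum_i\|T^{q_i}g-g\|_\infty<\eps$. Starting at $\delta_x$, concatenate blocks of lengths $q_1,q_2,\dots$, each optimal for the terminal reward $g$. At the end of every block, $J_n(g,\gamma)\ge g(x)-\eps$. Hence
\[
g\le Vg=\lim_jVT^{n_j}f\le Wf .
\]
At each point, $\limsup_nT^nf$ agrees with one of these functions $g$. So $\limsup_nT^nf\le Wf$, and applying $T^k$ gives $u\le Wf$.

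Finally, under (a) the set $\U$ consists exactly of the bounded upper semianalytic functions, so (c) holds. Clearly (c) implies (b). If $u$ is a bounded solution, then $u-\sup u\le T^n0\le u-\inf u$, which gives (a). \qed

We can now list hypotheses that are easier to check than the existence of a scale.

\begin{cor}\label{suff}
The conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{enumerate}
\item For some $f\in C(X)$, the orbit $(T^nf+nc)_n$ is a relatively weakly compact subset of $C(X)$.
\item The orbit $(T^n0+nc)_n$ is uniformly bounded, and some power of $T$ maps the bounded Borel functions into $C(X)$.
\item $\T$ is real-valued and separately weak$^*$-continuous.
\end{enumerate}
In cases 2 and 3, $T^\infty$ maps $C(X)$ onto the set of continuous weak KAM solutions.
\end{cor}
{\bf Proof:} (1) The means $a_N=\frac1N\sum_{n<N}T^nf$ satisfy $Ta_N\le a_N+\frac1N(T^Nf-f)$, by convexity. They have a weak cluster point $v$, by Krein's theorem. Each set $\{g\in C(X);\ Tg\le g+\eps\}$ is convex and closed, hence weakly closed, and contains $a_N$ for large $N$. So $v$ is a continuous subsolution.

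(2) By Lemma \ref{h} and monotone convergence, $u=\sup_kT^kh$ is a bounded Borel solution. By hypothesis, every such solution is continuous, so Theorem \ref{main} applies. For $f\in C(X)$, the solution $T^\infty f$ lies within $\|f-u\|_\infty$ of $T^\infty u=u$. It is therefore bounded, and hence continuous.

(3) We reduce this to (2). First, $\T$ is bounded. Indeed, by (\ref{transfer}) it is at most $\sup_{x,y}\T(\delta_x,\delta_y)$. Suppose $\T(\delta_{x_k},\delta_{y_k})\ge4^k$ for all $k\ge1$, and let $\mu=\sum_k2^{-k}\delta_{x_k}$. By (\ref{kernel}), $\T(\mu,\delta_{y_k})\ge2^k-|\min\T|$, which contradicts the continuity of $\T(\mu,\cdot)$.

It follows that the oscillation of each $T^n0$ is at most that of $\T$. Now $\max T^n0\ge0$ by (\ref{mather}). Also $\inf T^n0\le0$, since $T^n0\ge\eps>0$ would give $T^{jn}0\ge j\eps$ for all $j$, contrary to (\ref{rate}). So the orbit is bounded.

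Let $f$ be bounded and Borel, and put $F(\nu)=\int f\,d\nu$. The function $Tf(x)=\sup_\nu\{F(\nu)-\T(\delta_x,\nu)\}$ is a supremum of continuous functions of $x$, so it is lower semi-continuous. As $\T(\delta_x,\cdot)$ is continuous, the supremum does not change when $F$ is replaced by its upper semi-continuous envelope. It then becomes the maximum over a compact set of a jointly upper semi-continuous function. So $Tf$ is also upper semi-continuous. \qed

\begin{rmk}\rm
Separate continuity is strictly weaker than continuity. On the one-point compactification $\{1,2,\dots,\infty\}$, take the cost $A(k,k)=1$ for finite $k$, and $A=0$ elsewhere. Its transfer is discontinuous at $(\delta_\infty,\delta_\infty)$. Setting $A(k,k)=0$ for $k>N$ makes the cost continuous, and changes $\T(\mu,\nu)$ by at most $\min\{\mu(E_N),\nu(E_N)\}$, where $E_N=\{k;\ N<k<\infty\}$. So $\T$ is separately continuous.
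\end{rmk}

\section{Transfers without an effective transfer}

\subsection{The weak KAM theorem needs a hypothesis}

Let $X=\{1,2,\dots,\infty\}$ as above. Define a continuous map by $\sigma(k)=k-1$ for $2\le k<\infty$, and $\sigma(1)=\sigma(\infty)=\infty$. Every orbit reaches $\infty$ in finite time.

\medskip
\noindent{\it Example 3: A bounded transfer with no semi-continuous solution}

Let $s(k)=\sin\log k$ and $s(\infty)=0$. The function $r=s-s\circ\sigma$ is continuous on $X$, and $|r|\le2$. Consider the bounded lower semi-continuous cost equal to $-r(x)$ if $y=\sigma(x)$, and to $3$ otherwise. Its operator is
\[
Tf=\max\{f\circ\sigma+r,\ \sup f-3\},
\]
which preserves $C(X)$. We have $Ts=s$, so $\T(\mu,\mu)\ge0$ for all $\mu$, by (\ref{dual}). Since $\T(\delta_\infty,\delta_\infty)=0$, we get $c=0$.

Let $u$ be any weak KAM solution. It is bounded, because $u\ge\sup u-3$. The function $z=u-s$ satisfies
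\[
z\circ\sigma\le z\le\max\{z\circ\sigma,\ \sup z-1\}.
\]
Following an orbit to $\infty$ gives $z(\infty)\le z\le\max\{z(\infty),\sup z-1\}$, so $z$ is constant. The solutions are therefore exactly the functions $s+a$ with $a\in\R$. They are neither upper nor lower semi-continuous at $\infty$.

Thus (W4) fails for every candidate $\T_\infty$, and the solutions in Theorem \ref{meas} cannot in general be taken semi-continuous.

\medskip
\noindent{\it Example 4: Arbitrarily slow growth with no solution}

Let $Tf=f\circ\sigma+r$, where now $r(k)$ decreases to $r(\infty)=0$ and $\sum_kr(k)=+\infty$. The only invariant measure is $\delta_\infty$, so $c=0$. We have $0\le T^n0\le r(1)+\dots+r(n)$, and this bound may diverge as slowly as we wish.

If $Tu\le u$, then $u(k)\ge u(\sigma(k))+r(k)$ for all $k$. So a proper $u$ cannot be bounded above, and there is no weak KAM solution. Hence (\ref{osc}) cannot be relaxed to any rate of growth.

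\subsection{No Borel condition is exact}

Let $X=\R/\Z$, and identify subsets of $X$ and functions on $X$ with their periodic lifts to $\R$. For a non-empty compact set $K\subset X$, put $\sigma_K(x)=x+d(x,K)$. Let $\T_K$ be the optimal transport for the bounded lower semi-continuous cost equal to $-d(x,K)$ if $y=\sigma_K(x)$, and to $1$ otherwise. Its operator is
\[
T_Kf=\max\{f\circ\sigma_K+d(\cdot,K),\ \sup f-1\}.
\]

\begin{prop}\label{circle}
For every $K$, we have $c=0$ and there is a bounded weak KAM solution. Moreover:
\begin{enumerate}
\item $\T_K$ has a Peierls barrier if and only if $K$ is uncountable. In that case it has a continuous solution.
\item $\T_K$ has a subsolution in $USC(X)$ if and only if $K$ contains a bounded strictly increasing sequence. In that case (W1)--(W4) can be satisfied.
\end{enumerate}
\end{prop}
{\bf Proof:} Call a component $(a,b)$ of $\R\setminus K$ a {\it gap}. The map $\sigma_K$ fixes $K$ pointwise and sends each gap $(a,b)$ into $(a,b]$.

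Let $\varphi$ be non-decreasing, with $\varphi(x+1)=\varphi(x)+1$, and constant on $(a,b]$ for every gap. Then $u(x)=\varphi(x)-x$ is periodic, has oscillation at most $1$, and satisfies $u\circ\sigma_K+d(\cdot,K)=u$. So $T_Ku=u$. We use three choices of $\varphi$.
\begin{itemize}
\item For any $p\in K$, take $\varphi(x)=\lceil x-p\rceil$. As $\T_K(\delta_p,\delta_p)=0$, we get $c=0$ as in Example 3.
\item If $K$ is uncountable, take the distribution function of a non-atomic probability on $K$. This gives a continuous solution, and Theorem \ref{main} applies.
\item If $p$ is the limit of a strictly increasing sequence in $K$, then $p$ lies in no interval $(a,b]$ with $(a,b)$ a gap. Take $\varphi(x)=\lfloor x-p\rfloor$. This gives a bounded solution in $USC(X)$, and Theorem \ref{literal} applies.
\end{itemize}

Conversely, let $v$ be a subsolution. It is bounded, because $v\ge\sup v-1$. The function $\psi(x)=v(x)+x$ satisfies $\psi\circ\sigma_K\le\psi$, and tends to $\pm\infty$ at $\pm\infty$.

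If $\T_K$ has a barrier, Theorem \ref{MK} lets us take $v$ continuous. For $t\in\R$, let $x_t=\max\{x;\ \psi(x)\le t\}$, so that $\psi(x_t)=t$. Since $\psi(\sigma_K(x_t))\le t$, we have $\sigma_K(x_t)\le x_t$, that is, $x_t\in K$. The points $x_t$ are distinct, so $K$ is uncountable.

If $v\in USC(X)$, let $p=\min\{x;\ \psi(x)\ge0\}$. Suppose $p\in(a,b]$ for some gap $(a,b)$. Then $x=(a+p)/2$ satisfies $x<p$ and $\sigma_K(x)=p$, so $\psi(x)\ge\psi(p)\ge0$. This contradicts the choice of $p$. Hence $K$ meets $(p-\eps,p)$ for every $\eps>0$. \qed

Let $\mathfrak K$ be the set of Kantorovich operators on $\R/\Z$ that preserve $C(X)$, with the topology generated by the maps $T\mapsto Tf\in C(X)$. The maps $T\mapsto T^nf$ are continuous, and $T\mapsto c$ is Borel by (\ref{rate}). So boundedness, growth and equicontinuity conditions on the normalized orbits define Borel subsets of $\mathfrak K$.

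\begin{thm}\label{borel}
Let $B\subset\mathfrak K$ be a Borel set containing every operator that has a continuous weak KAM solution. Then $B$ contains the operator of a bounded transfer with no subsolution in $USC(X)$.

In particular, none of the following properties defines a Borel subset of $\mathfrak K$: having a continuous solution, having a Peierls barrier, admitting a transfer that satisfies (W1)--(W4), having a solution in $USC(X)$.
\end{thm}
{\bf Proof:} We use the following boundedness theorem \cite[Theorem L]{Ma}. Let $Z$ and $Y$ be Polish spaces, and let $D\subset Z\times Y$ and $E\subset Z$ be analytic. If the section $D_z$ is scattered for every $z\in E$, then there is one countable ordinal $\alpha$ such that the $\alpha$-th Cantor--Bendixson derivative of $D_z$ is empty for all $z\in E$.

Let $Z$ be the space of non-empty compact subsets of $X$, with the Hausdorff metric. That metric equals $\|d(\cdot,K)-d(\cdot,K')\|_\infty$, so $K\mapsto T_K$ is continuous. Hence $E=\{K;\ T_K\notin B\}$ is Borel. By Proposition \ref{circle}(1), its members are countable compact sets, and so are scattered. Apply the boundedness theorem to $D=\{(K,x);\ x\in K\}$, and let $\alpha$ be the resulting ordinal.

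The countable ordinal $\omega^\alpha+1$ embeds in $[0,\frac12]$ by a continuous strictly decreasing map. Its image $K$ has a non-empty $\alpha$-th derivative, so $T_K\in B$. But the lift of $K$ contains no bounded strictly increasing sequence. By Proposition \ref{circle}(2), $\T_K$ has no subsolution in $USC(X)$.

Finally, by Theorems \ref{main} and \ref{literal}, each of the listed properties follows from the existence of a continuous solution, and implies the existence of a subsolution in $USC(X)$. \qed

\end{document}
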